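\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\co}{\mathfrak{co}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
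\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\SO}{\operatorname{SO}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}}

\begin{document}

\title{Lie groups of local symmetries:\\ a Coleman--Mandula theorem without scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA$ be a local net of von Neumann algebras on Minkowski space of dimension $d\geq 3$, with the Bisognano--Wichmann property and a stress tensor. Let $G$ be a Lie group of unitary operators which contains the Poincar\'e group, fixes the vacuum and respects locality. We show that, up to internal symmetries, the Lie algebra of $G$ is the Poincar\'e algebra, its extension by dilations, or the conformal algebra. The only exception occurs when the energy--momentum splits into two separately conserved positive parts, as it does in a tensor product.

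We assume no particles, mass gap, scattering operator or conformal symmetry. The main step is a consequence of the Ward identity for boosts: a family of commuting local charges is determined by a small, explicitly given part of its joint spectrum. This excludes tensor charges and hidden extra dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\cO\mapsto\cA(\cO)$ be a Haag--Kastler net of von Neumann algebras on Minkowski space $\R^d$, $d\geq3$, acting on a Hilbert space $\cH$ with vacuum vector $\Omega$ (\cite{Ha96}). Suppose that the Poincar\'e group lies in a Lie group $G$ of unitary operators which fix $\Omega$ and carry local observables to local observables. We write $\fp\subseteq\g$ for the two Lie algebras and $\fk$ for the centralizer of $\fp$ in $\g$. One expects that $\fk$ consists of internal symmetries and that $\g$ is one of
\begin{equation}\label{eq:list}
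\fp\oplus\fk,\qquad (\fp\oplus\fk)\rtimes\R D,\qquad \so_{2,d}(\R)\oplus\fk,
\end{equation}
where $D$ acts on $\fp$ as the generator of dilations.

For symmetries of a scattering operator, this is the Coleman--Mandula Theorem (\cite{CM67}; see \cite{HLS75} for the massless case and \cite{PH97} for higher dimensions). It requires finitely many particle types below each mass, and elastic amplitudes which are analytic and almost nowhere zero. These hypotheses do not cover infraparticles, or theories whose infrared limit is interacting. The question of an extension that avoids the assumptions on amplitudes was raised again recently in \cite{Po26}.

Several partial results do without scattering. In conformal theories with a unique stress tensor, a higher spin current forces the currents to have free correlation functions (\cite{MZ13,AD16}). Symmetries that are known in advance to be internal do not mix with spacetime symmetries (\cite{LW70,Fe18,BCM22}). The idea that a stress tensor can replace the assumption of interaction appears in \cite[\S7.4]{BCM22}. Closest to our setting is the Euler Element Theorem of Morinelli and Neeb (\cite{MN24}). For nets with the Bisognano--Wichmann property, it implies that a boost generator has only the eigenvalues $0,\pm1$ on $\g$. This still allows many Lie algebras outside \eqref{eq:list}. Examples are the Poincar\'e algebras of higher dimensional spacetimes, and Fronsdal's algebra $\mathfrak{sp}_8(\R)$, in which the four translations are accompanied by six antisymmetric tensor charges (\cite{Fr86}).

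The problem is therefore to decide, from local properties of $\cA$ alone, when \eqref{eq:list} holds. We solve it for nets with the Bisognano--Wichmann property and a stress tensor. There is one obvious obstruction: in a tensor product, each factor can be translated separately. We say that the energy--momentum $P$ {\it splits} if
\[ P=P'+P'' \]
for two commuting Lorentz vectors which satisfy the spectrum condition, generate local symmetries, and are not multiples of $P$ (Definition~\ref{def:split}). Our Classification Theorem (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) shows that there is no other obstruction:
\begin{quote}
{\it Every Lie group of local symmetries of $\cA$ has one of the Lie algebras \eqref{eq:list} if and only if $P$ does not split.}
\end{quote}
Whether or not $P$ splits, every generator commuting with the translations is a sum of a Lorentz scalar and components of Lorentz vectors. Under a natural finiteness condition, $G$ may be infinite dimensional.

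The proof rests on the Concentration Theorem (Theorem~\ref{thm:conc}). Consider a Lorentz multiplet of commuting charges that includes the momenta. The components which commute with a boost preserve the corresponding wedge algebra, so they behave like additional translations along the edge of the wedge. The Ward identity for the boost is invariant under all of them, although the stress tensor in it is integrated only over true spacetime directions. Averaging over the additional translations confines the identity to a small subset of the joint spectrum, and tensor charges vanish on this subset. The conclusion is in the spirit of the Weinberg--Witten Theorem (\cite{WW80}), but it needs neither particles nor continuity of form factors.

Our results concern symmetries whose {\it finite} transformations respect locality. They do not cover charges that are only infinitesimally local, such as those studied in \cite{MZ13}. We also do not prove that a net whose energy--momentum splits contains a tensor product; see Section~\ref{sec:5}.

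The paper is organized as follows. Section~\ref{sec:2} states the assumptions and draws the consequences of modular theory. The Concentration Theorem is proved in Section~\ref{sec:3}. Section~\ref{sec:4} contains the classification and some examples, one of which shows that the stress tensor cannot be omitted. Section~\ref{sec:5} lists open problems, and the appendix collects elementary facts on the Lorentz group.

\subsection*{Notation}

\begin{itemize}
\item $\eta$ is the Minkowski form of signature $(+,-,\ldots,-)$, with standard basis $e_0,\ldots,e_{d-1}$. We put $n_\pm=e_0\pm e_1$, $Y=\operatorname{span}(e_2,\ldots,e_{d-1})$ and $W=\{x: x^1>|x^0|\}$. The letter $\cO$ denotes open double cones.
\item $L$ is the connected Lorentz group, $\fl$ its Lie algebra, and $\fp=\ft\rtimes\fl$ with $\ft=\R^d$. The boost $h\in\fl$ is given by $hn_\pm=\pm n_\pm$ and $hY=0$. For an $L$-module $F$, we write $F_\lambda$ for the $\lambda$-eigenspace of $h$.
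\item $N_\pm=\exp\fl_{\pm1}$ is the group of null rotations fixing $n_\pm$. Its elements act on $Y$ by $y\mapsto y+\eta(b,y)n_\pm$, $b\in Y$.
\item Momenta are functionals $p\in\ft^*$. We write $p_0=p(e_0)$ and $p=\eta(p^\sharp,\cdot)$.
\item For a unitary representation $U$ and $x\in\g$, we put $U(x)=U(\exp x)=e^{iZ(x)}$, where $Z(x)$ is the selfadjoint generator of $s\mapsto U(\exp sx)$. Conjugation by $U(g)$ or $U(x)$ is denoted $\alpha_g$ or $\alpha_x$. The positive cone is $C_U=\{x: Z(x)\geq0\}$, the Hamiltonian is $H=Z(e_0)$, and $\omega=\la\Omega,\cdot\,\Omega\ra$.
\item The constant $c$ may change from line to line.
\end{itemize}

\section{Local symmetries and wedge algebras}\label{sec:2}

Subsection~\ref{subsec:2.1} contains our standing assumptions. In Subsections~\ref{subsec:2.2} and~\ref{subsec:2.3} we extract the information on $\g$ that does not depend on the stress tensor.

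\subsection{Nets, stress tensors and local symmetries}\label{subsec:2.1}

Throughout, $d\geq3$, and $\cA$ assigns a von Neumann algebra on $\cH$ to each double cone. The algebra of a wedge is generated by the algebras of the double cones it contains. We assume:
\begin{itemize}
\item[(A1)] Algebras of spacelike separated double cones commute, and $\cO\subseteq\bigcup_j\cO_j$ implies $\cA(\cO)\subseteq\bigvee_j\cA(\cO_j)$.
\item[(A2)] $\cA$ is covariant under a continuous unitary representation $U$ of $\R^d\rtimes L$ with $H\geq0$. The unit vector $\Omega$ is invariant, it spans the space of translation invariant vectors, and $\cH\neq\C\Omega$.
\item[(A3)] $\Omega$ is cyclic for every $\cA(\cO)$.
\item[(A4)] The modular operator $\Delta$ of $(\cA(W),\Omega)$ satisfies $\Delta^{-it/2\pi}=U(\exp th)$.
\end{itemize}
Condition (A4) is the Bisognano--Wichmann property (\cite{BW75}).

An operator is {\it local} if it lies in some $\cA(\cO)$, and {\it smooth} if its Poincar\'e orbit map is norm smooth. Smooth operators preserve the Fr\'echet space $\cD=\bigcap_k\cD(H^k)$. As in \cite{FH81}, we describe pointlike fields by continuous sesquilinear forms on $\cD$, i.e., by forms with a polynomial energy bound.

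\begin{defn}
A {\it stress tensor} is a family of continuous hermitian forms $T_{vw}$ on $\cD$, symmetric and bilinear in $v,w\in\R^d$, such that the forms $T_{vw}(x)=U(x)T_{vw}U(-x)$ satisfy:
\begin{itemize}
\item[(T1)] $U(\Lambda)T_{vw}U(\Lambda)^{-1}=T_{\Lambda v,\Lambda w}$ for $\Lambda\in L$, and $\partial^\mu T_{\mu\nu}(x)=0$.
\item[(T2)] $[T_{vw}(x),A]=0$ for $x\in-W$ and every smooth local $A\in\cA(W)$.
\item[(T3)] $[Z(h),A]=\int_{x^0=0}x^1[T_{00}(x),A]\,d^{d-1}x$ for every smooth local $A$.
\end{itemize}
These are identities of forms on $\cD$. By (T2) and covariance, the integrand in (T3) has compact support.
\end{defn}

\begin{defn}
Let $G$ be a connected Lie group, modelled on a locally convex space, with a smooth exponential function. Let $U$ be a unitary representation of $G$ on $\cH$ with dense space of smooth vectors and injective derived representation. Suppose that $U$ pulls back to the representation in (A2) along a smooth homomorphism from the universal covering of $\R^d\rtimes L$. Then $\fp\subseteq\g$, and $L$ acts on $\g$. We call $G$ a {\it Lie group of local symmetries} if:
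\begin{itemize}
\item[(L1)] $U(G)$ fixes $\Omega$.
\item[(L2)] For each $x\in\g$ and each $\cO$, there are $\cO_1$ and $\eps>0$ with $\alpha_{sx}\cA(\cO)\subseteq\cA(\cO_1)$ for $|s|\leq\eps$.
\item[(L3)] If $\dim G=\infty$, then $\g$ is a sum of finite dimensional $L$-submodules, and in (L2) one may take any $\cO_1\supseteq\overline\cO$, with $\eps$ depending on $\cO_1$.
\end{itemize}
\end{defn}

Condition (L2) admits special conformal transformations. In all cases $\g$ is a semisimple $L$-module on which $h$ is diagonalizable over $\R$. We use freely that commuting elements of $\g$ generate commuting one-parameter groups, that $\Ad(\exp x)=e^{\ad x}$ on finite dimensional $\ad x$-invariant subspaces, and that the smooth vectors form a core for each $Z(x)$.

\begin{rem}
If $\dim G<\infty$, then (L2) holds whenever $U(G)$ normalizes the algebra of local operators. Indeed, let $(\cO_k)$ be an increasing sequence exhausting $\R^d$. By Baire's Theorem in the Banach space $\cA(\cO)$, the closed sets $\{g:\alpha_g\cA(\cO)\subseteq\cA(\cO_k)\}$ cover $G$. One of them has an interior point $g_0$. For $g$ near $e$ we then have $\alpha_g\cA(\cO)\subseteq\alpha_{g_0}^{-1}\cA(\cO_k)$, and the right hand side lies in some $\cA(\cO_m)$.
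\end{rem}

\begin{defn}\label{def:split}
The energy--momentum {\it splits} if $(\R^d\times\R^d)\rtimes L$, with the diagonally embedded Poincar\'e group, acts as a Lie group of local symmetries in such a way that both copies of $\R^d$ satisfy the spectrum condition.
\end{defn}

From now on, $G$ is a Lie group of local symmetries.

\subsection{The $3$-grading of $\g$}\label{subsec:2.2}

The Euler Element Theorem (\cite[Thm.~3.1]{MN24}) includes the following statement. Let $U$ be a unitary representation with discrete kernel of a connected finite dimensional Lie group. Let $V$ be a standard subspace with $\Delta_V^{-it/2\pi}=U(\exp th)$. If $\bigcap_{g\in\cN}U(g)V$ has dense complex span for some identity neighborhood $\cN$, then $\ad h$ is diagonalizable with eigenvalues in $\{0,\pm1\}$. We apply it to translates of the standard subspace
\[ V=\overline{\{A\Omega: A=A^*\in\cA(W)\}}. \]

\begin{lem}\label{lem:euler}
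$\g=\g_{-1}\oplus\g_0\oplus\g_1$.
\end{lem}

\begin{proof}
Let $\dim G<\infty$. By (L2) and canonical coordinates of the second kind, $\alpha_g\cA(\cO)\subseteq\cA(\cO_1)$ for some $\cO_1$ and all $g$ near $e$. Choose $a\in\R^d$ with $\cO_1\subseteq W+a$. By (A3), the theorem applies to $U(a)V$, whose modular group is generated by a conjugate of $h$.

Now let $\dim G=\infty$ and $0\neq x\in\g_\lambda$ with $\lambda\neq0$. The operators $U(sx)U(\exp th)$ form a representation of the $ax+b$-group with discrete kernel. By (L3), applied to $\overline\cO\subseteq\cO_1\subseteq W$, the theorem applies to this representation and $V$. Hence $\lambda=\pm1$.
\end{proof}

\subsection{The centralizer of the translations}\label{subsec:2.3}

Let $\fc$ be the centralizer of $\ft$ in $\g$. Then $\fc=\fk\oplus\fv$, where $\fv\supseteq\ft$ is the sum of the non-trivial irreducible $L$-submodules of $\fc$.

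We need the following part of the Araki--Zsid\'o Theorem (\cite[Thm.~2.12]{AZ05}, \cite[App.~A]{Ne21}). If $S$ is bounded and $SV\subseteq V$, then $t\mapsto\Delta^{-it/2\pi}S\Delta^{it/2\pi}$ has a strongly continuous extension to $0\leq\Im t\leq\pi$ which is holomorphic in the interior and bounded by $\|S\|$. Deducing positivity of generators from this bound, as in (b) below, is a technique from \cite{Ne21}; see also \cite{Wi92}.

\begin{lem}\label{lem:speed}
Let $x\in\fc$.
\begin{itemize}
\item[\rm(a)] For each $\cO$ and $R>0$, there is an $\cO_2$ with $\alpha_{sx}\cA(\cO)\subseteq\cA(\cO_2)$ for $|s|\leq R$.
\item[\rm(b)] If $x\in\fc_1$, then $cn_+\pm x\in C_U$ for some $c>0$.
\item[\rm(c)] If $x\in\fc_0$, then $\alpha_x\cA(\pm W)=\cA(\pm W)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply (L2) to a double cone containing $0$, and let $\cO_1,\eps$ be the resulting data. As $U(sx)$ commutes with translations, (A1) gives, for every $\cO$,
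\[ \alpha_{sx}\cA(\cO)\subseteq\bigvee_{v\in\cO}\cA(\cO_1+v)\quad\text{for }|s|\leq\eps. \]
Iteration proves (a). If $r>0$ satisfies $\cO_1+re_1\subseteq W$, we also obtain
\begin{equation}\label{eq:incl}
\alpha_{sx}\cA(W+re_1)\subseteq\cA(W)\quad\text{for }|s|\leq\eps.
\end{equation}

(b) By \eqref{eq:incl}, the unitary $S=U(sx+re_1)$ maps $V$ into itself. Its modular orbit is
\[ t\mapsto\exp\big(ie^tZ(sx+\tfrac r2n_+)-ie^{-t}Z(\tfrac r2n_-)\big). \]
On vectors with bounded joint spectral support this expression is entire in $t$. At $t=\pi i/2$ it equals $e^{-Z(sx+re_0)}$. This operator must be a contraction, so $sx+re_0\in C_U$. Applying $e^{-t}\Ad(\exp th)$ and letting $t\to\infty$ gives $sx+\frac r2n_+\in C_U$ for $|s|\leq\eps$.

(c) Now $U(sx)$ commutes with the boosts. By \eqref{eq:incl}, $\alpha_{sx}$ maps $\bigvee_t\cA(W+re^{th}e_1)$ into $\cA(W)$. This subalgebra of $\cA(W)$ is invariant under the modular group and has $\Omega$ as a cyclic vector, so it equals $\cA(W)$ by Takesaki's Theorem (\cite{Ta72}). Using both signs of $s$ and iterating, we get $\alpha_x\cA(W)=\cA(W)$. For $-W$, conjugate by the rotation through $\pi$ in the $(e_1,e_2)$-plane, which preserves $\fc_0$.
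\end{proof}

By (c) and covariance, $\exp\fk$ preserves every wedge algebra. It therefore preserves each algebra of the dual net, which assigns to $\cO$ the intersection of the algebras of all wedges containing $\cO$. In this sense $\fk$ consists of {\it internal symmetries}.

\begin{prop}\label{prop:abelian}
The subspace $\fv$ is abelian.
\end{prop}

\begin{proof}
We have $[\fc_1,\fc_1]\subseteq\g_2=0$. Let $x\in\fc_1$ and $y\in\fc_{-1}$. By Lemma~\ref{lem:speed}(b) and a rotation, $cn_-\pm y\in C_U$. Applying $\Ad(\exp sx)$ gives
\[ cn_-\pm\big(y+s[x,y]+\tfrac12s^2[x,[x,y]]\big)\in C_U\quad\text{for all }s\in\R. \]
Take expectation values in smooth vectors. Since bounded polynomials are constant, $[x,y]=0$.

The stabilizer of the ray $\R_+n_+$ is generated by $N_+$ and the centralizer of $h$, so it preserves $\fc_1$. Hence $\Lambda\fc_1$ depends only on the ray $\R_+\Lambda n_+$, and the ray $\R_+n_-$ gives $\fc_{-1}$. As $L$ is transitive on ordered pairs of distinct future lightlike rays, all the spaces $\Lambda\fc_1$ commute. They span $\fv$, because every non-trivial irreducible submodule meets $\fc_1$ non-trivially.
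\end{proof}

\section{The Ward identity and the joint spectrum}\label{sec:3}

In this section $\cA$ has a stress tensor. We fix a finite dimensional abelian $L$-submodule $\fe$ with $\ft\subseteq\fe\subseteq\fc$ and write
\[ U(X)=\int_{\fe^*}e^{i\xi(X)}\,dE(\xi)\quad\text{for }X\in\fe. \]
For $\xi\in\fe^*$, the letter $p$ always denotes the momentum $\xi|_\ft$. We put
\[ L_p=\{\Lambda\in L: p(\Lambda Y)=0\},\qquad
\Sigma=\{\xi: p\text{ is timelike and }\xi(\Lambda\fe_0)=0\text{ for all }\Lambda\in L_p\}. \]
Our aim is to show that an element of $\fe_1$ vanishes if its Lorentz orbit vanishes on $\Sigma$. We prepare for this with one lemma in position space and one in momentum space.

\subsection{Operators in opposite wedges}

\begin{lem}\label{lem:ward}
For smooth local selfadjoint operators $A\in\cA(W)$ and $B\in\cA(-W)$,
\[ \la B\Omega,Z(h)A\Omega\ra=\int_0^\infty s\int_Y\omega\big([T_{00}(se_1+y),BA]\big)\,dy\,ds. \]
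\end{lem}

\begin{proof}
The left hand side is $\omega(B[Z(h),A])$. Insert (T3). By (T2), the form $T_{00}(se_1+y)$ commutes with $A$ for $s<0$ and with $B$ for $s>0$.
\end{proof}

\subsection{Two-point functions of the stress tensor}

Let $C$ be a smooth local selfadjoint operator. On Borel sets $I\subseteq\{\xi:p\neq0\}$ we define a measure with values in the complex symmetric bilinear forms by
\[ \nu(I)(v,w)=\la\Omega,T_{vw}E(I)C\Omega\ra. \]
For large $k$, both $(1+H)^{-k}T_{vw}\Omega$ and $(1+H)^kC\Omega$ lie in $\cH$. Hence $\nu$ has finite total variation $|\nu|$, and $|\nu|$ vanishes on $E$-null sets. We write $d\nu=\theta_\xi\,d|\nu|(\xi)$ with $\|\theta_\xi\|=1$.

The next lemma combines the K\"all\'en--Lehmann representation with a standard sum rule for local operators, closely related to the cluster estimate of \cite{AHR62}.

\begin{lem}\label{lem:two}
\begin{itemize}
\item[\rm(a)] $\theta_\xi(p^\sharp,\cdot)=0$ for almost every $\xi$.
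\item[\rm(b)] $\int p_0^{1-d}\,d|\nu|(\xi)<\infty$.
\item[\rm(c)] For almost every $\xi$ with lightlike $p$, the quotient $\theta_\xi(n,n)/p(n)^2$ is the same for all lightlike $n$ with $p(n)\neq0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) This is the conservation law in (T1), evaluated between $\Omega$ and $E(I)C\Omega$.

(b) For future lightlike $n$, let $\mu_n$ be the energy--momentum spectral measure of $T_{nn}\Omega$, restricted to $p\neq0$. It is finite on bounded sets. By Lemma~\ref{lem:null}, $\mu_{n_+}$ is carried by the set where $p_+:=p(n_+)>0$. There we use the coordinates $p_+$, $p_Y=p|_Y$ and $m^2=\eta(p^\sharp,p^\sharp)$. The group $N_+$ fixes $T_{n_+n_+}$, $p_+$ and $m^2$, and it translates $p_Y$ transitively. The boost $\exp th$ multiplies $T_{n_+n_+}$ by $e^{2t}$ and $Z(n_+)$ by $e^t$. Therefore
\[ d\mu_{n_+}=p_+^4\,d\rho,\qquad d\rho=\frac{dp_+}{p_+}\,dp_Y\,d\rho_0(m^2), \]
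with a locally finite measure $\rho_0$ on $[0,\infty)$. On each mass shell, $dp_+dp_Y/p_+$ is the invariant measure $d^{d-1}\mathbf p/p_0$. Thus $\rho$ is Lorentz invariant, and $d\mu_n=p(n)^4d\rho$ for every future lightlike $n$. For $I_\eps=\{\eps/2<p_0\leq\eps\}$ with $\eps\leq1$, this gives
\begin{equation}\label{eq:muT}
\mu_n(I_\eps)\leq c\,\eps^4\rho_0([0,1])\int_{|\mathbf p|\leq\eps}\frac{d^{d-1}\mathbf p}{|\mathbf p|}\leq c\,\eps^{d+2}.
\end{equation}

Let $\mu_C$ be the spectral measure of $C\Omega$. On the hyperplane $x^0=0$, the continuous function
\[ \omega\big([C,\alpha_x([H,C])]\big)=2\int p_0\cos p(x)\,d\mu_C \]
has compact support by locality. So the image of $p_0\,d\mu_C$ under the projection to spatial momenta has a bounded density. Since $|\mathbf p|\leq p_0$, it follows that $\mu_C(I_\eps)\leq c\,\eps^{d-2}$. By \eqref{eq:muT} and the Cauchy--Schwarz inequality, the total variation of $\nu(\cdot)(n,n)$ on $I_\eps$ is at most $c\,\eps^d$.

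Choose finitely many future lightlike $n_j$ such that the $n_j\otimes n_j$ span the space $\mathcal T$ generated by all $n\otimes n$ with $n$ lightlike. A symmetric form vanishing on $\mathcal T$ is a multiple of $\eta$, so it is zero if it has a non-trivial kernel. By (a) and compactness of the set of directions of $p$, we get $\|\theta_\xi\|\leq c\sum_j|\theta_\xi(n_j,n_j)|$. Hence $|\nu|(I_\eps)\leq c\,\eps^d$, and summation over $\eps=2^{-k}$ proves (b).

(c) The joint spectral measures of the vectors $T_{nn}\Omega$ have a density $M_p$ with respect to $\rho$. For almost every $p$, it is a positive semidefinite hermitian form on $\mathcal T_\C$ with $M_p(n\otimes n,n\otimes n)=p(n)^4$ for all lightlike $n$. If $p$ is lightlike, the lightlike vectors with $p(n)=1$ form a paraboloid, parametrized polynomially by $\R^{d-2}$. On it, $n\otimes n$ is a polynomial map of bounded $M_p$-seminorm, hence constant modulo the kernel of $M_p$. Thus
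\[ p(n')^2\,n\otimes n-p(n)^2\,n'\otimes n'\in\ker M_p \]
for all lightlike $n,n'$. By the Cauchy--Schwarz inequality, $\theta_\xi$ annihilates this tensor for almost every $\xi$ with lightlike $p$. Letting $n,n'$ run through a countable dense set proves (c).
\end{proof}

\subsection{The Concentration Theorem}

\begin{thm}[Concentration Theorem]\label{thm:conc}
Let $z\in\fe_1$. Suppose that $E$-almost every $\xi\in\Sigma$ satisfies $\xi(\Lambda z)=0$ for all $\Lambda\in L$. Then $z=0$.
\end{thm}

\begin{proof}
Let $u_-\in\fl_{-1}$ be as in Lemma~\ref{lem:modules}(a). It suffices to show that $[u_-,z]=0$.

\step{1} We choose operators in opposite wedges. Fix a double cone $\cO$ and a compact identity neighborhood in $\fe\rtimes L$. Let $\mathcal S$ be the set of operators $\int\varphi(g)\alpha_g(A_0)\,dg$, where $A_0=A_0^*\in\cA(\cO)$ and $\varphi$ is real, smooth and supported in this neighborhood. These operators are selfadjoint and norm smooth for $\fe\rtimes L$. By (A3), $\mathcal S\Omega$ is total in $\cH$.

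Let $\cN\subseteq L$ be a compact identity neighborhood with $e_1\in\Lambda W$ for $\Lambda\in\cN$. By Lemma~\ref{lem:speed}(a), applied to a basis of $\fe$, a single algebra $\cA(\cO_1)$ contains $\mathcal S$ and all $\alpha_{\Lambda z}\mathcal S$, $\Lambda\in\cN$. Choose $r$ so large that $\cO_1\pm re_1\subseteq\pm\Lambda W$ for all $\Lambda\in\cN$. Let
\[ A\in\alpha_{re_1}\mathcal S,\qquad B\in\alpha_{-re_1}\mathcal S,\qquad C=BA=C^*. \]
By Lemma~\ref{lem:speed}(c),
\begin{equation}\label{eq:opp}
\alpha_{\Lambda X}A\in\cA(\Lambda W),\quad\alpha_{\Lambda X}B\in\cA(-\Lambda W)\qquad\text{for }\Lambda\in\cN,\ X\in\fe_0\cup(z+\fe_0).
\end{equation}
All these operators are smooth and local.

Let $w_0$ be a real smooth function supported in $\cN$, and put
\[ w(\Lambda)=\frac{d}{dt}\Big|_{t=0}w_0(\Lambda\exp tu_-),\qquad
z_w=\int_Lw(\Lambda)\,\Lambda z\,d\Lambda=-\int_Lw_0(\Lambda)\,\Lambda[u_-,z]\,d\Lambda. \]
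We shall prove that
\begin{equation}\label{eq:goal}
\la B\Omega,Z(z_w)A\Omega\ra=0.
\end{equation}
If $w_0$ runs through an approximate identity, this gives $\la B\Omega,Z([u_-,z])A\Omega\ra=0$. Since $A\Omega$ and $B\Omega$ range over total sets, $[u_-,z]=0$ follows.

\step{2} For $X\in\fe_0$ and $s\in\R$, define
\[ \psi_X(s)=\int_Y\int_Lw(\Lambda)\,\omega\Big(\big[T_{\Lambda e_0,\Lambda e_0}(\Lambda(se_1+y)),\ \alpha_{\Lambda(X+z)}C-\alpha_{\Lambda X}C\big]\Big)\,d\Lambda\,dy. \]
For fixed $X$, the integrand is continuous and has compact support in $(s,y,\Lambda)$, by Lemma~\ref{lem:speed}(a) and (T2). In view of \eqref{eq:opp}, Lemma~\ref{lem:ward} applies to both terms in the frame $\Lambda$. Moreover,
\[ U(-\Lambda X')Z(\Lambda h)U(\Lambda X')=Z(\Lambda h+\Lambda[h,X'])\quad\text{for }X'\in\fe, \]
where $[h,X]=0$ and $[h,X+z]=z$. We conclude that
\begin{equation}\label{eq:sum}
\int_0^\infty s\,\psi_X(s)\,ds=\la B\Omega,Z(z_w)A\Omega\ra\quad\text{for every }X\in\fe_0.
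\end{equation}

\step{3} We rewrite \eqref{eq:sum} in momentum space, with $\nu$ and $\theta$ attached to $C$. For $x\in\ft$ and $X'\in\fe$,
\[ \omega\big([T_{vv}(x),\alpha_{X'}C]\big)=2i\Im\int e^{i\xi(X'-x)}\theta_\xi(v,v)\,d|\nu|(\xi); \]
the vacuum contribution is real and drops out. Insert a factor $e^{-\eps|y|^2}$ in the definition of $\psi_X$ and let $\eps\to0$. By Lemma~\ref{lem:leray}, the integrals over $Y\times L$ converge to integrals over $L_p$ against a measure $\lambda_p$. They are bounded by $c\,p_0^{2-d}$, which is $|\nu|$-integrable by Lemma~\ref{lem:two}(b). With $q=p(\Lambda e_1)$, we obtain
\[ \psi_X(s)=2i\Im\int\!\!\int_{L_p}w(\Lambda)\,\theta_\xi(\Lambda e_0,\Lambda e_0)\big(e^{i\xi(\Lambda z)}-1\big)e^{i\xi(\Lambda X)-isq}\,d\lambda_p(\Lambda)\,d|\nu|(\xi). \]

For $\Lambda\in L_p$, the non-zero vector $p^\sharp$ lies in the plane spanned by $\Lambda e_0$ and $\Lambda e_1$. By Lemma~\ref{lem:two}(a), the restriction of $\theta_\xi$ to this plane is a multiple of the square of a functional vanishing on $p^\sharp$. So there is a number $\sigma(\xi,\Lambda)$ with
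\begin{equation}\label{eq:sigma}
\theta_\xi(\Lambda v,\Lambda v)=\sigma(\xi,\Lambda)\,p(\Lambda hv)^2\quad\text{for }v\in\operatorname{span}(e_0,e_1).
\end{equation}
For $v=e_0$ this reads $\theta_\xi(\Lambda e_0,\Lambda e_0)=\sigma q^2$. For $v=e_1$ it shows that $|\sigma|\leq c\,p_0^{-2}$ on $\cN$.

Define a complex measure on $\fe^*\times L$ by
\[ d\beta(\xi,\Lambda)=w(\Lambda)\,\sigma(\xi,\Lambda)\big(e^{i\xi(\Lambda z)}-1\big)\,d\lambda_p(\Lambda)\,d|\nu|(\xi). \]
On the support of $E$, Lemma~\ref{lem:speed}(b) gives $|\xi(\Lambda z)|\leq c\,p_0$ for $\Lambda\in\cN$. Also $\lambda_p(\cN)\leq c\,p_0^{2-d}$. Hence the total variation of $\beta$ is at most $c\int p_0^{1-d}\,d|\nu|<\infty$. Likewise $\int q^2\,d|\beta|<\infty$. Therefore
\[ \chi_X(s)=-2i\Im\int e^{i\xi(\Lambda X)-isq}\,d\beta(\xi,\Lambda) \]
is a bounded $C^2$-function with $\chi_X''=\psi_X$.

As $\psi_X$ has compact support, $\chi_X$ is constant for large $s$. The set $\{q=0\}$ is $|\beta|$-null by Lemma~\ref{lem:leray}(a), so $R^{-1}\int_0^R\chi_X(s)\,ds\to0$ as $R\to\infty$. The constant is thus zero, and the left hand side of \eqref{eq:sum} equals $\chi_X(0)$. We have shown that
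\[ \la B\Omega,Z(z_w)A\Omega\ra=-2i\Im\int e^{i\xi(\Lambda X)}\,d\beta(\xi,\Lambda)\quad\text{for every }X\in\fe_0. \]

\step{4} Integrate this identity against centered Gaussian probability measures on $\fe_0$ whose variance tends to infinity. Dominated convergence yields
\[ \la B\Omega,Z(z_w)A\Omega\ra=-2i\Im\int J(\xi)\,d|\nu|(\xi), \]
where
\[ J(\xi)=\int_{\Gamma_\xi}w(\Lambda)\,\sigma(\xi,\Lambda)\big(e^{i\xi(\Lambda z)}-1\big)\,d\lambda_p(\Lambda),\qquad
\Gamma_\xi=\{\Lambda\in L_p:\xi(\Lambda\fe_0)=0\}. \]
To prove \eqref{eq:goal}, it remains to show that $J=0$ almost everywhere.

\step{5} Let $p$ be timelike. Then $\Gamma_\xi$ is an analytic subset of the connected analytic manifold $L_p$. Either it is $\lambda_p$-null, or it equals $L_p$. In the second case $\xi\in\Sigma$, and the integrand of $J(\xi)$ vanishes for almost every such $\xi$ by hypothesis.

\step{6} Let $p$ be lightlike, so that $L_p=L_p^+\sqcup L_p^-$ as in Lemma~\ref{lem:leray}(c). The set
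\[ \Gamma_\xi^\pm=\{\Lambda\in L_p^\pm:\xi(\Lambda(\fe_0\oplus\fe_{\pm1}))=0\}\subseteq\Gamma_\xi \]
is invariant under right multiplication by $N_\pm$. By Lemma~\ref{lem:modules}(a), $[\fl_{\pm1},\fe_0]=\fe_{\pm1}$. So for $\Lambda\in L_p^\pm\setminus\Gamma_\xi^\pm$, the set of $u\in\fl_{\pm1}$ with $\Lambda\exp u\in\Gamma_\xi$ is a proper algebraic subset. As $\lambda_p$ is $N_\pm$-invariant on $L_p^\pm$, Fubini's Theorem shows that $\Gamma_\xi$ and $\Gamma_\xi^+\cup\Gamma_\xi^-$ differ by a $\lambda_p$-null set.

On $\Gamma_\xi^+$ we have $\xi(\Lambda z)=0$, so this set does not contribute to $J(\xi)$. On $\Gamma_\xi^-$, the function $\xi(\Lambda z)$ is right $N_-$-invariant, because $N_-z\subseteq z+\fe_0+\fe_{-1}$. Further, \eqref{eq:sigma} gives
\[ \sigma(\xi,\Lambda)=\theta_\xi(\Lambda n_+,\Lambda n_+)/p(\Lambda n_+)^2\quad\text{on }L_p^-, \]
and this is independent of $\Lambda$ by Lemma~\ref{lem:two}(c). Thus $J(\xi)$ is the integral over $L_p^-$ of $w$ times a bounded $N_-$-invariant function. It vanishes, because $\lambda_p$ is $N_-$-invariant and $w$ is the derivative of $w_0$ along $N_-$.
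\end{proof}

\section{The Lie algebra of a group of local symmetries}\label{sec:4}

We continue to assume that $\cA$ has a stress tensor. In Subsection~\ref{subsec:4.1} we apply the Concentration Theorem twice. What then remains, in Subsection~\ref{subsec:4.2}, is linear algebra.

\subsection{Tensor charges and hidden dimensions}\label{subsec:4.1}

\begin{prop}\label{prop:vector}
Every irreducible $L$-submodule $F\subseteq\fv$ is isomorphic to $\R^d$.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:abelian}, we may apply Section~\ref{sec:3} to $\fe=\ft\oplus F$. We claim that every $\xi\in\Sigma$ vanishes on $F$. Since $\Sigma$ is Lorentz invariant, we may assume $p^\sharp\in\R e_0$. Then $\SO_{d-1}(\R)\subseteq L_p$, so $\xi$ vanishes on all rotated copies of $F_0$. These span $F$ by Lemma~\ref{lem:modules}(b). Now Theorem~\ref{thm:conc} gives $F_1=0$, which is impossible for a non-trivial module.
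\end{proof}

The next lemma excludes rotations that turn a spacetime direction into an internal one. We use that every $L$-equivariant endomorphism of $\ft$ is a real scalar.

\begin{lem}\label{lem:hidden}
Assume $\fv=\ft$. Let $Q\in\fk$, and let $R:\ft\to\g$ be an $L$-equivariant linear map with $[R(v),w]=\eta(v,w)Q$ for $v,w\in\ft$. Then $Q=0$.
\end{lem}

\begin{proof}
We have $[[R(v),Q],w]=\eta(v,w)[Q,Q]=0$. So $v\mapsto[R(v),Q]$ is an equivariant map into $\fc=\fk\oplus\ft$. Hence $[R(v),Q]=\kappa v$ for some $\kappa\in\R$.

If $\kappa=0$, then $e_0+sQ=\Ad(\exp sR(e_0))e_0\in C_U$ for all $s\in\R$, which forces $Q=0$.

If $\kappa\neq0$, choose $v$ with $\kappa\,\eta(v,v)=-1$. Then $(\ad R(v))^2=-1$ on $\R v+\R Q$, so $Q$ is conjugate under $G$ to the translation $\kappa v$. By (L1) and Lemma~\ref{lem:null}, $\ker Z(Q)=\C\Omega$. For $\fe=\ft\oplus\R Q$ we have $Q\in\fe_0$. Therefore $\Sigma\subseteq\{\xi:\xi(Q)=0,\ p\neq0\}$, and $E(\Sigma)=0$. Theorem~\ref{thm:conc} now yields the contradiction $n_+=0$.
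\end{proof}

\subsection{The Classification Theorem}\label{subsec:4.2}

We recall the infinitesimal form of Liouville's Theorem (\cite[\S I.2]{Ko72}). For $\mathfrak b\subseteq\mathfrak{gl}(\ft)$, the prolongation $\mathfrak b^{(j)}$ consists of the symmetric $(j+1)$-linear maps $\ft^{j+1}\to\ft$ which lie in $\mathfrak b$ whenever $j$ arguments are fixed. Put $\co=\R\mathbf1\oplus\fl$. For $d\geq3$ one has $\fl^{(1)}=0$ and $\co^{(2)}=0$, while $\co^{(1)}$ consists of the maps
\begin{equation}\label{eq:special}
(w,w')\mapsto\eta(v,w)w'+\eta(v,w')w-\eta(w,w')v,\qquad v\in\ft.
\end{equation}
The graded Lie algebra $\ft\oplus\co\oplus\co^{(1)}$ is the conformal algebra $\so_{2,d}(\R)$.

\begin{thm}[Classification Theorem]\label{thm:main}
Let $d\geq3$, let $\cA$ be a net satisfying {\rm(A1)--(A4)} which has a stress tensor, and let $G$ be a Lie group of local symmetries.
\begin{itemize}
\item[\rm(a)] The centralizer of the translations is $\fk\oplus\fv$, where $\fk$ consists of internal symmetries, and $\fv$ is abelian and a sum of copies of $\R^d$.
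\item[\rm(b)] If $\fv\neq\ft$, then the energy--momentum splits.
\item[\rm(c)] If $\fv=\ft$, then $\g$ is one of the Lie algebras \eqref{eq:list}, with the standard embedding of $\fp$. If, in addition, there is a mass gap, then $\g=\fp\oplus\fk$.
\end{itemize}
\end{thm}

\begin{proof}
(a) This combines Lemma~\ref{lem:speed}(c) with Propositions~\ref{prop:abelian} and~\ref{prop:vector}.

(b) By (a), there is an equivariant injection $K:\ft\to\fv$ with $K(\ft)\cap\ft=0$. By Lemma~\ref{lem:speed}(b), we may rescale $K$ so that $n_+\pm K(n_+)\in C_U$. Covariance and convexity give $v\pm K(v)\in C_U$ for all $v$ in the forward light cone. So the operators
\[ P'(v)=\tfrac12Z(v+K(v)),\qquad P''(v)=\tfrac12Z(v-K(v)) \]
generate a splitting.

(c) We filter $\g$ by $\g^j=\{x:(\ad\ft)^{j+1}x=0\}$, so that $\g^0=\fk\oplus\ft$. By Lemma~\ref{lem:euler}, $(\ad n)^3=0$ for every lightlike $n$. As $\ft$ is abelian and has a lightlike basis, the $\g^j$ exhaust $\g$. For $x\in\g^j$, the {\it symbol}
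\[ s_j(x)(v_1,\ldots,v_j)=[\cdots[[x,v_1],v_2],\ldots,v_j]\in\fk\oplus\ft \]
is symmetric in $v_1,\ldots,v_j\in\ft$. The map $s_j$ is $L$-equivariant with kernel $\g^{j-1}$.

\step{1} We show that $s_1(\g^1)$ is $\fl$ or $\co$. It is a submodule, containing $\fl$, of
\[ \operatorname{Hom}(\ft,\ft\oplus\fk)=\fl\oplus\R\mathbf1\oplus S^2_0(\ft)\oplus(\ft^*\otimes\fk). \]
The last three summands belong to different isotypic classes. The irreducible module $S^2_0(\ft)$ of traceless symmetric tensors contains the $h$-eigenvalue $2$, so it does not occur in $\g$. An irreducible submodule of $\ft^*\otimes\fk$ has the form $\ft^*\otimes Q$ with $Q\neq0$. If it lay in $s_1(\g^1)$, an equivariant lift to $\g^1$ would contradict Lemma~\ref{lem:hidden}. This proves the claim.

\step{2} By Step~1, $s_j(\g^j)$ lies in the $(j-1)$-th prolongation of $s_1(\g^1)$. Hence $\g=\g^2$. If $s_1(\g^1)=\fl$, then $\g=\g^1=\fp\oplus\fk$. Otherwise there is an $L$-invariant $D\in\g^1$ with $[D,v]=v$ for $v\in\ft$. It normalizes $\fp$, hence also $\fk$, and $\g^1=(\fp\oplus\fk)\rtimes\R D$. In this case $\alpha_{sD}(H)=e^sH$, so there is no mass gap.

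\step{3} It remains to treat $\g\neq\g^1$. Then $\g=\g^1\oplus S(\ft)$, where $S$ is equivariant and $s_2(S(v))$ is the map \eqref{eq:special}. The sum of the non-trivial irreducible submodules of $\g^1$ is $\fp$. We can therefore choose the element $D$ of Step~2 so that
\begin{equation}\label{eq:SD}
[S(v),w]\in\eta(v,w)D+\fp\quad\text{for }v,w\in\ft.
\end{equation}
For $Q\in\fk$ this gives $[[S(v),Q],w]=\eta(v,w)[D,Q]\in\fk$. Thus $[S(v),Q]\in\g^1$ has a $\fk$-valued symbol, which is zero by Step~1. It follows that $[D,\fk]=0$ and, by equivariance, $[S(\ft),\fk]\subseteq\ft$.

The operator $\ad D$ commutes with $L$, so it preserves $\fp\oplus S(\ft)$. It acts by $1$ on $\ft$ and by $0$ on $\fl$. Since $s_2([D,x])=-s_2(x)$, it acts by $-1$ on the quotient by $\fp$. Replace $S(v)$ by its component in the $(-1)$-eigenspace. This changes $S(v)$ by an element of $\fp$ and preserves the relations above.

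Now $\ad D$ grades $\g$, with eigenspaces $\ft$, $\fl\oplus\R D\oplus\fk$ and $S(\ft)$ for the eigenvalues $1,0,-1$. Comparing degrees, we find
\[ [S(\ft),S(\ft)]=0,\qquad[S(\ft),\fk]=0,\qquad[S(\ft),\ft]\subseteq\fl\oplus\R D. \]
So $\ft\oplus\fl\oplus\R D\oplus S(\ft)$ is a subalgebra commuting with $\fk$. The symbols identify it with $\ft\oplus\co\oplus\co^{(1)}=\so_{2,d}(\R)$.
\end{proof}

\begin{cor}\label{cor:main}
For a net as in Theorem~{\rm\ref{thm:main}}, the following are equivalent:
\begin{itemize}
\item[\rm(i)] The energy--momentum does not split.
\item[\rm(ii)] Every Lie group of local symmetries has one of the Lie algebras \eqref{eq:list}, with the standard embedding of $\fp$.
\end{itemize}
\end{cor}

\begin{proof}
Parts (b) and (c) of the theorem show that (i) implies (ii). Conversely, $\fv=\ft$ for the algebras \eqref{eq:list}, whereas $\dim\fv=2d$ for the group in Definition~\ref{def:split}.
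\end{proof}

\subsection{Some examples}

\begin{ex}
The free massless scalar field has a stress tensor and is conformally covariant. The conformal group and its subgroups realize all three algebras in \eqref{eq:list}. A tensor product of two free fields has a stress tensor as well, and its energy--momentum splits.
\end{ex}

\begin{ex}[The stress tensor cannot be omitted]
Let $\widetilde\cA$ be the net of the free massive scalar field on $\R^{d+1}$. For a double cone $\cO\subseteq\R^d$, let $\widetilde\cO\subseteq\R^{d+1}$ be the double cone with the same tips, and put $\cA(\cO)=\widetilde\cA(\widetilde\cO)$. Conditions (A2) and (A3) are inherited from $\widetilde\cA$. The sets $\widetilde\cO$ with $\cO\subseteq W$ exhaust $W\times\R$, which gives (A4) and locality. If the $\cO_j$ cover $\cO$, then the $\widetilde\cO_j$ cover the open segment between the tips of $\cO$. So the second part of (A1) follows from the Timelike Tube Theorem (\cite{Bo61}).

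The Poincar\'e group of $\R^{d+1}$ is a Lie group of local symmetries of $\cA$, with $\fv=\ft$ and $\fk=\R e_d$. Since $\fk$ is not an ideal, its Lie algebra is not of the form \eqref{eq:list}. In particular, $\cA$ has no stress tensor.
\end{ex}

\section{Perspectives}\label{sec:5}

\subsection{Splittings and tensor products}

A splitting passes from a tensor product to its fixed point net under a compact gauge group. One should therefore look for a tensor product inside $\cA$, rather than expect $\cA$ itself to be one. For $\fe=\R^d\oplus\R^d$, the set $\Sigma$ consists of pairs of parallel momenta with timelike sum. By Theorem~\ref{thm:conc}, this set has non-zero spectral measure, and the ratio of the two momenta is not almost everywhere constant on it.

\begin{prob}
Does a net with a stress tensor and split energy--momentum contain two non-trivial commuting subnets, each with its own stress tensor?
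\end{prob}

\subsection{Infinitesimally local charges}

Free fields have higher spin charges. By the argument for Lemma~\ref{lem:euler}, they cannot all integrate to local symmetries in the sense of (L3). It would be interesting to have a version of the Concentration Theorem for such charges, since it could lead to an analog of \cite{MZ13} without conformal symmetry.

\appendix

\section{Some facts on the Lorentz group}

\begin{lem}\label{lem:null}
Under {\rm(A2)}, $\ker Z(v)=\C\Omega$ for every non-zero $v\in\ft$.
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of $\{p\neq0:p(v)=0\}$. For $p\neq0$, the set $\{\Lambda:p(\Lambda v)=0\}$ is a Haar null set. By Fubini's Theorem, $\int_L\|\Pi U(\Lambda)\Psi\|^2\,d\Lambda=0$ for every $\Psi\in\cH$. The integrand is continuous, so $\Pi=0$.
\end{proof}

\begin{lem}\label{lem:modules}
Let $F$ be a finite dimensional real $L$-module with $F=F_{-1}\oplus F_0\oplus F_1$.
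\begin{itemize}
\item[\rm(a)] Choose $u_\pm\in\fl_{\pm1}$ with $[u_+,u_-]=h$. Then $u_-$ is injective on $F_1$, and $u_\pm F_0=F_{\pm1}$.
\item[\rm(b)] If $F$ is irreducible, non-trivial and not isomorphic to $\R^d$, then the spaces $\Lambda F_0$, $\Lambda\in\SO_{d-1}(\R)$, span $F$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Such elements exist in $\so_{1,2}(\R)\subseteq\fl$. We have $z=hz=u_+u_-z$ for $z\in F_1$, and likewise $z=u_-u_+z$ for $z\in F_{-1}$.

(b) Consider an irreducible summand of $F_\C$. The first entry of its highest weight is the largest eigenvalue of $h$, hence $1$. So it is a summand of $\bigwedge^k\C^d$ with $1\leq k\leq d/2$. As $F\not\cong\R^d$, we have $2\leq k\leq d-2$. The boost in the $(e_0,e_j)$-plane is a rotated copy of $h$. It annihilates the basis vector $e_I$, $|I|=k$, if $I$ contains both or neither of the indices $0,j$. Since $2\leq k\leq d-2$, such an index $j\geq1$ exists for every $I$.
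\end{proof}

\begin{lem}\label{lem:leray}
Let $p\neq0$ lie in the closed forward cone. Then $L_p=\{\Lambda:p(\Lambda Y)=0\}$ is an analytic submanifold of $L$. It carries a smooth positive measure $\lambda_p$, depending continuously on $p$, such that
\[ \lim_{\eps\to0+}\int_Ye^{-\eps|y|^2}\int_Lf(\Lambda)e^{-ip(\Lambda y)}\,d\Lambda\,dy=\int_{L_p}f\,d\lambda_p \]
for continuous $f$ supported in a compact set $\cN$. The double integrals are bounded by $c\,p_0^{2-d}\|f\|_\infty$, and $\lambda_p(\cN)\leq c\,p_0^{2-d}$, where $c$ depends only on $\cN$. Moreover:
\begin{itemize}
\item[\rm(a)] The set $\{\Lambda\in L_p:p(\Lambda e_1)=0\}$ is $\lambda_p$-null.
\item[\rm(b)] If $p$ is timelike, then $L_p$ is connected.
\item[\rm(c)] If $p$ is lightlike, then $L_p$ is the disjoint union of the sets $L_p^\pm=\{\Lambda:p(\Lambda n_\pm)=0\}$. Right multiplication by $N_\pm$ preserves $L_p^\pm$ and the restriction of $\lambda_p$ to it.
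\end{itemize}
\end{lem}

\begin{proof}
Define $\Phi_p:L\to Y^*$ by $\Phi_p(\Lambda)=p\circ\Lambda|_Y$. For the null rotation $N\in N_\pm$ with parameter $b\in Y$,
\begin{equation}\label{eq:Phi}
\Phi_p(\Lambda N)=\Phi_p(\Lambda)+p(\Lambda n_\pm)\,\eta(b,\cdot).
\end{equation}
As $p(\Lambda n_+)+p(\Lambda n_-)>0$, the map $\Phi_p$ is a submersion. So the image of $f\,d\Lambda$ under $\Phi_p$ has a continuous density, obtained by integration over the fibers. For $p_0=1$, this density is bounded by $c\|f\|_\infty$, uniformly in $p$ by compactness. The relation $\Phi_{rp}=r\Phi_p$ then gives the factor $p_0^{2-d}$. The double integral is $(2\pi)^{d-2}$ times the integral of this density against a Gaussian approximate identity at $0$. This proves the first assertions, with $d\lambda_p=(2\pi)^{d-2}\delta(\Phi_p(\Lambda))\,d\Lambda$.

(a) Right multiplication by $\exp th$ preserves $L_p$. The derivative of $p(\Lambda e_1)$ along this flow is $p(\Lambda e_0)>0$, so the set in question is a hypersurface in $L_p$ or empty.

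(b) We may assume $p^\sharp\in\R e_0$. Then $L_p=\SO_{d-1}(\R)\exp(\R h)$.

(c) We have $\Lambda\in L_p$ if and only if $p^\sharp$ is a multiple of $\Lambda n_+$ or of $\Lambda n_-$. This gives the decomposition and the invariance of $L_p^\pm$. The function $p(\Lambda n_\pm)$ is non-negative on $L$ and vanishes on $L_p^\pm$, so its differential vanishes there too. By \eqref{eq:Phi}, the maps $\Phi_p$ and $\Phi_p(\cdot\,N)$ have the same differential along $L_p^\pm$. Since Haar measure on $L$ is right invariant, they define the same measure on $L_p^\pm$.
\end{proof}

\end{document}
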